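\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb,amscd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\PP{\mathbf{P}}
\def\ZZ{\mathbb{Z}}
\def\CC{\mathbb{C}}
\def\OO{\mathcal{O}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cK{\mathcal{K}}
\def\cS{\mathcal{S}}
\def\fP{\mathfrak{P}}
\def\LG{\mathbf{LG}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title{Hyperk\"ahler fourfolds of degree 8 via elliptic quartic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the moduli space of polarized hyperk\"ahler fourfolds of $K3^{[2]}$ type and Beauville--Bogomolov degree $8$ is unirational. Their Hodge structures occur with index two in those of double EPW sextics, and we obtain them from a rational family of elliptic quartic curves lying on EPW sextics.
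\end{abstract}

\maketitle

\section{Introduction}

A polarized complex hyperk\"ahler fourfold $(X,h)$ of $K3^{[2]}$ type has two discrete invariants: the \emph{degree} $(h,h)=2d$, computed with the Beauville--Bogomolov form, and the \emph{divisibility} of $h$, which is $1$ or $2$. Divisibility $2$ occurs only for $2d\equiv 6 \pmod 8$. Let $\cM_{2d}$ be the irreducible $20$-dimensional moduli space of fourfolds of degree $2d$ and divisibility $1$. Gritsenko, Hulek and Sankaran \cite{GHS} proved that $\cM_{2d}$ is of general type for $d\geq 12$ and has non-negative Kodaira dimension for $d=9,11$. As they point out, this leaves nine spaces which could be unirational. The first of them, $\cM_2$, is unirational by O'Grady's construction of double EPW sextics \cite{OG1}. Our main result settles the case $d=4$.

\begin{theorem}\label{main}
The moduli space $\cM_8$ of polarized hyperk\"ahler fourfolds of $K3^{[2]}$ type and degree $8$ is unirational.
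\end{theorem}

Apart from double EPW sextics, the unirational locally complete families of $K3^{[2]}$ type in the literature all have divisibility $2$. They are due to Beauville and Donagi \cite{BD} in degree $6$, to Debarre and Voisin \cite{DV} in degree $22$, and to Iliev and Ranestad \cite{IR} in degree $38$. Recently Piroddi, R\'ios Ortiz, Rojas and Song \cite{PRRS} realized the general members of $\cM_4$ and $\cM_6$ as singular loci of hypersurfaces, and asked for unirational parametrizations in these two cases.

In higher dimension one has the families of \cite{LLSvS} and \cite{IKKR}, and the infinite series of \cite{BLM} and \cite{PPZ}, whose periods are those of cubic fourfolds or of double EPW sextics. Theorem \ref{main} yields a further infinite series, see Theorem \ref{higher}. It includes the moduli space of tenfolds of $K3^{[5]}$ type of degree $2$ and divisibility $1$.

\vskip 4pt

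The proof of Theorem \ref{main} uses no projective model of the fourfolds of degree $8$. We work instead with an EPW sextic $Y\subseteq \PP^5$, its double cover $(X,h)\in \cM_2$ and the primitive lattice $T:=h^{\perp}\subseteq H^2(X,\ZZ)$. There are $2^{20}$ homomorphisms $\varphi:T\to \ZZ/2$, which we call \emph{admissible}, whose kernels are primitive Hodge structures of degree $8$. The pairs $(X,\varphi)$ are parametrized birationally by an irreducible variety $\cN$, which has generically finite dominant rational maps to both $\cM_2$ and $\cM_8$. The problem is to describe $\varphi$ geometrically.

We observe that every smooth projective curve $\Gamma$ in the smooth locus $Y^{\circ}$ of $Y$ defines a homomorphism $\varphi_{\Gamma}:T\to \ZZ/2$. Indeed, each class of $T$ descends modulo $2$ to $Y^{\circ}$, where it can be evaluated on $\Gamma$. This homomorphism can be non-zero even when $T$ contains no algebraic classes.

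\begin{theorem}\label{quartics}
Let $Y$ be a general EPW sextic. For each admissible $\varphi$ there is a smooth elliptic quartic curve $\Gamma\subseteq Y^{\circ}$ with $H^0(N_{\Gamma/Y})=0$ and $\varphi_{\Gamma}=\varphi$.
\end{theorem}

To parametrize the pairs $(Y,\Gamma)$, we fix the curve first. A quadratic form $q$ on $\bigwedge^2 \CC^5$ defines an EPW sextic $Y_q$, one of whose hyperplane sections is the discriminant of the family of forms $q_x:=q|_{x\wedge \CC^5}$, where $x\in \PP^4$. We choose an elliptic quartic $\Gamma\subseteq \PP^3\subseteq \PP^4$, with distinct line bundles $\eta_1,\eta_2$ of order two, and require that
\begin{equation}\label{squares}
q_x=s_0(x)^2+s_1(x)^2+s_2(x)^2 \quad \mbox{ for all } x\in \Gamma,
\end{equation}
where $s_0,s_1,s_2$ are linear forms with values in $\OO_{\Gamma},\eta_1,\eta_2$ respectively. Then $\Gamma\subseteq Y_q$, and the admissibility of $\varphi_{\Gamma}$ will follow from the fact that the Weil pairing of $\eta_1$ and $\eta_2$ is non-trivial. The existence of $q$ imposes quadratic conditions on the $s_i$. Using the two rulings of a quadric through $\Gamma$, we reduce them to two copies of the equation
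$$\ell_1\ell_1'+\ell_2\ell_2'=0$$
in binary linear forms. This leads to the following parametrization.

\begin{theorem}\label{param}
There is a rational variety $\fP$, parametrizing solutions of (\ref{squares}), such that the assignment $(q,\Gamma)\mapsto (Y_q,\varphi_{\Gamma})$ defines a dominant rational map $\fP\dashrightarrow \cN$.
\end{theorem}

Several ingredients have precedents. The relation between degrees $2$ and $8$ is the analogue of the one for $K3$ surfaces studied by van Geemen \cite{vG}; for hyperk\"ahler manifolds such lattice-theoretic maps appear in \cite{BBBF}. That \'etale double covers of elliptic curves in a discriminant produce $2$-torsion classes goes back to Artin and Mumford \cite{AM}. Nuer \cite{Nu} and Farkas and Verra \cite{FV} parametrize moduli of $K3$ surfaces through Hodge-theoretically related hypersurfaces containing a prescribed subvariety. Elliptic curves of a different kind on double EPW sextics, lying over lines, are studied in \cite{KKM}.

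\section{Hyperk\"ahler fourfolds and EPW sextics}

We first fix the lattices. Set $\Lambda:=U^{\oplus 2}\oplus E_8(-1)^{\oplus 2}$. The primitive lattice of a fourfold in $\cM_{2d}$ is
$$T_{2d}:=\Lambda\oplus \langle -2d\rangle \oplus \langle -2\rangle.$$
Let $\Omega$ be a component of its period domain, $O^+(T_{2d})$ the group of isometries preserving $\Omega$, and $\widetilde{O}^+(T_{2d})$ the subgroup acting trivially on the discriminant group. By the Torelli theorem, the period map is an open immersion
\begin{equation}\label{torelli}
\cM_{2d}\hookrightarrow \widetilde{O}^+(T_{2d})\backslash \Omega,
\end{equation}
see \cite{V}, \cite{M} and \cite{GHS}.

For $(X,h)\in \cM_2$ we write $H^2(X,\ZZ)=\Lambda\oplus U\oplus \ZZ\delta_2$ and $h=e+f$, where $e,f$ is a standard basis of $U$. Putting $\delta_1:=e-f$, we have
$$T:=T_2=\Lambda\oplus \ZZ\delta_1\oplus \ZZ\delta_2, \qquad \delta_1^2=\delta_2^2=-2, \qquad \delta_1\equiv h \bmod 2H^2(X,\ZZ).$$
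The group $\widetilde{O}^+(T)$ contains $-1$, as well as the reflection $z\mapsto z+(z,r)r$ in every \emph{root}, that is, in every $r\in T$ with $r^2=-2$. It fixes the classes of $\delta_1$ and $\delta_2$ in $T/2T$. A homomorphism $\varphi:T\to \ZZ/2$ is \emph{admissible} if $\varphi(\delta_1)=0$ and $\varphi(\delta_2)=1$. Let $\varphi_0$ be the admissible homomorphism vanishing on $\Lambda$, let $G\subseteq \widetilde{O}^+(T)$ be its stabilizer, and set $\cN:=G\backslash \Omega$.

\begin{lemma}\label{lattice}
The admissible homomorphisms form a single $\widetilde{O}^+(T)$-orbit and their kernels are isometric to $T_8$. Moreover $O^+(T_8)=\pm \widetilde{O}^+(T_8)$, and $\cN$ dominates $\cM_8$.
\end{lemma}

\begin{proof}
Let $\varphi\neq \varphi_0$ be admissible. Then $\varphi|_{\Lambda}=(y,\cdot) \bmod 2$ for some primitive $y\in \Lambda$. By Eichler's criterion, $y=e'+nf'$ for a standard basis $e',f'$ of some hyperbolic plane in $\Lambda$. Subtracting an even multiple of $f'$, we may assume $y^2\in \{0,2\}$. Set $r:=y+\delta_2$ if $y^2=0$, and $r:=y+\delta_1+\delta_2$ if $y^2=2$. This is a root with $\varphi(r)=1$, so its reflection takes $\varphi$ to $\varphi+(r,\cdot)=\varphi_0$. Clearly $\Ker(\varphi_0)=\Lambda\oplus \ZZ\delta_1\oplus \ZZ(2\delta_2)\cong T_8$.

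The discriminant group of $T_8$ is $\ZZ/2\oplus \ZZ/8$, with quadratic form $-(4a^2+b^2)/8 \bmod 2\ZZ$. The only elements of square $-1/8$ are $(0,\pm 1)$, and their orthogonal complement has order two. Hence the only isometries of this form are $\pm 1$. The inclusion $G\subseteq O^+(T_8)$ now gives a finite surjective morphism $\cN\to \widetilde{O}^+(T_8)\backslash \Omega$, and we apply (\ref{torelli}).
\end{proof}

We now recall the facts we need from \cite{OG1}, \cite{OG2} and \cite{OG3}. Let $V_6$ be a $6$-dimensional vector space and $\LG$ the Grassmannian of subspaces $A\subseteq \bigwedge^3 V_6$ which are Lagrangian for the wedge product. Put $F_v:=v\wedge \bigwedge^2 V_6$. The determinant of the natural map $F_v\to A^{\vee}$ is a form of degree six in $v$, defining
$$Y_A=\bigl\{[v]\in \PP(V_6): A\cap F_v\neq 0\bigr\}.$$
There is a dense open $PGL(V_6)$-invariant subset $\LG^0\subseteq \LG$ with the following properties. For $A\in \LG^0$, the sextic $Y=Y_A$ is singular along a smooth surface, and its smooth locus $Y^{\circ}$ is the set where $\dim (A\cap F_v)=1$. There is a double cover $\pi:X\to Y$, branched exactly over the singular surface, and $X$ with the polarization $h:=\pi^*\OO(1)$ belongs to $\cM_2$. The covering involution $\iota$ acts as $-1$ on $T$. Finally, the period map induces a birational map
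\begin{equation}\label{birational}
\LG^0/PGL(V_6)\dashrightarrow \widetilde{O}^+(T)\backslash \Omega.
\end{equation}

Locally on $\LG^0$ the double covers form a family, unique up to $\iota$. Thus the groups $T/2T$ form a local system. By (\ref{birational}), the period map on $\LG^0$ is dominant with irreducible general fibre. It follows that over any dense Zariski open subset of $\LG^0$, \emph{the monodromy group of $T/2T$ is the image of $\widetilde{O}^+(T)$}.

The fixed locus of $\iota$ has complex codimension two. Therefore $X^{\circ}:=\pi^{-1}(Y^{\circ})$ is simply connected and, the cohomology of $X$ being torsion free, $H^2(X^{\circ},\ZZ/2)=H^2(X,\ZZ)\otimes \ZZ/2$. Since $\iota^*z=-z+(z,h)h$, the $\iota$-invariant part of this group is $T/2T$. Let $\varpi\in H^1(Y^{\circ},\ZZ/2)$ be the class of the double cover.

\begin{lemma}\label{descent}
The map $\pi^*:H^2(Y^{\circ},\ZZ/2)\to T/2T$ is surjective, with kernel spanned by $\varpi^2$. The monodromy invariant part of $T/2T$ is spanned by $\delta_1$ and $\delta_2$.
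\end{lemma}

\begin{proof}
As $X^{\circ}$ is simply connected, the spectral sequence of the covering gives an exact sequence
$$0\longrightarrow H^2(\langle \iota\rangle,\ZZ/2)\longrightarrow H^2(Y^{\circ},\ZZ/2)\longrightarrow T/2T\stackrel{d_3}{\longrightarrow} H^3(\langle \iota\rangle,\ZZ/2)=\ZZ/2.$$
The functional $d_3$ is monodromy invariant, so $(z,r)d_3(r)=0$ for all $z\in T$ and all roots $r$. The roots with $(r,T)=\ZZ$ span $T$: they include the roots of $\Lambda$, which span $\Lambda$, and the vectors $\delta_i+y$ with $y\in \Lambda$ primitive and isotropic. Hence $d_3=0$. Similarly, an invariant class has even product with all roots of $\Lambda$, so its component in $\Lambda/2\Lambda$ vanishes.
\end{proof}

The square of a class of degree one vanishes on a closed oriented real surface. Hence any such surface $C\subseteq Y^{\circ}$ defines a homomorphism
$$\varphi_C:T\to \ZZ/2, \qquad \varphi_C(z):=\langle \bar z,[C]\rangle, \ \mbox{ where } \pi^*\bar z=z \bmod 2.$$
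It is locally constant when $(A,C)$ varies continuously. Since $\delta_1\equiv h$, we have $\varphi_C(\delta_1)=\deg(C) \bmod 2$.

\vskip 4pt

To compute $\varphi_C(\delta_2)$ we use a standard chart of $\LG$, see \cite{OG3}; the family of quadrics which appears is the one attached to Gushel--Mukai varieties in \cite{DK}. Write $V_6=\CC e_0\oplus V_5$ and identify $\bigwedge^5 V_5$ with $\CC$. For $q\in \cS:=\Sym^2(\bigwedge^2 V_5)^{\vee}$, define $q^{\sharp}:\bigwedge^2 V_5\to \bigwedge^3 V_5$ by $q^{\sharp}(k)\wedge k'=q(k,k')$. The subspaces
$$A_q:=\Bigl\{e_0\wedge k+q^{\sharp}(k): k\in \textstyle\bigwedge^2 V_5\Bigr\}$$
are exactly the Lagrangians transverse to $\bigwedge^3 V_5$. We write $Y_q:=Y_{A_q}$, and $q_x$ for the restriction of $q$ to the $4$-dimensional space $x\wedge V_5$, where $[x]\in \PP(V_5)$.

\begin{lemma}\label{tangent}
For $[x]\in \PP(V_5)$ one has $A_q\cap F_x\cong \Ker(q_x)$. Suppose this kernel is spanned by $k=x\wedge u\neq 0$. Then $q^{\sharp}(k)=x\wedge \xi$ for some $\xi\in \bigwedge^2 V_5$, and the differential at $x$ of the equation of $Y_q$ is a non-zero multiple of the form $\nu\in V_6^{\vee}$ given by
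\begin{equation}\label{nu}
\nu(\theta)=q(k,\theta\wedge u) \ \mbox{ for } \theta\in V_5, \qquad \nu(e_0)=\tfrac{1}{2}\, x\wedge \xi\wedge \xi.
\end{equation}
\end{lemma}

\begin{proof}
The vector $e_0\wedge k+q^{\sharp}(k)$ lies in $F_x$ if and only if $x\wedge k=0$ and $x\wedge q^{\sharp}(k)=0$, that is, $k\in \Ker(q_x)$. It then equals $x\wedge \psi$, with $\psi:=\xi-e_0\wedge u$. In the corank one case, $x\wedge \psi$ spans both the kernel of $F_x\to A_q^{\vee}$ and the dual of its cokernel. The derivative of the determinant in a direction $\theta\in V_6$ is therefore a fixed non-zero multiple of $\theta\wedge x\wedge \psi\wedge \psi$. Expanding this product gives $2\nu(\theta)$.
\end{proof}

Over the locus in $\PP(V_5)$ where $q_x$ has rank three, the spaces $(x\wedge V_5)/\Ker(q_x)$ form a rank three vector bundle $\cK$ with a non-degenerate quadratic form. Since $O(3,\CC)$ retracts onto $O(3)$, it has a Stiefel--Whitney class $w_2(\cK)$.

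\begin{proposition}\label{criterion}
Suppose $A_q\in \LG^0$. Let $C\subseteq Y_q^{\circ}\cap \PP(V_5)$ be a smooth projective curve of even degree, along which $Y_q\cap \PP(V_5)$ is smooth. If $w_2(\cK|_C)\neq 0$, then $\varphi_C$ is admissible.
\end{proposition}

\begin{proof}
Let $\cS'\subseteq \cS$ be the dense open set where $A_q\in \LG^0$ and $\PP(V_5)$ is transverse to both $Y_q^{\circ}$ and the singular surface. The family of threefolds $Y_q\cap \PP(V_5)$ over $\cS$ is a submersion along $C$. We can thus move $C$, as a real surface, into the neighbouring fibres, without changing $\varphi_C$, the degree, or $w_2(\cK|_C)$. So we may assume $q\in \cS'$.

Now $X':=\pi^{-1}(\PP(V_5))$ is a smooth ample divisor in $X$, meeting the fixed locus of $\iota$ in a curve. By the Lefschetz theorem, $X'\cap X^{\circ}$ is simply connected and has the same $H^2$ as $X$. Under this identification $\pi^*w_2(\cK)$ is $\iota$-invariant, hence is an element of $T/2T$. The bundle $\cK$ is defined on the whole family over $\cS'$, so this element is monodromy invariant. By Lemma \ref{descent},
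$$\pi^*w_2(\cK)=a\delta_1+b\delta_2, \qquad \mbox{with } a,b\in \ZZ/2.$$
On $Y_q^{\circ}\cap \PP(V_5)$ the kernel of $\pi^*$ is again spanned by $\varpi^2$. Consequently
$$1=\langle w_2(\cK),[C]\rangle=a\varphi_C(\delta_1)+b\varphi_C(\delta_2).$$
The degree being even, $\varphi_C(\delta_1)=0$, and therefore $\varphi_C(\delta_2)=1$.
\end{proof}

\section{Elliptic quartics and EPW sextics}

In this section we solve equation (\ref{squares}). We write $V_5=V\oplus \CC w$, where $V:=\CC^2\otimes \CC^2$ carries the symmetric form
$$\tau(a\otimes b,a'\otimes b'):=\det(a,a')\det(b,b').$$
Let $\Gamma$ be a smooth curve of type $(2,2)$ on the quadric $\PP^1\times \PP^1\subseteq \PP(V)$ defined by $\tau$. It is the transverse intersection of $\tau$ with a second quadric $Q$, which we also view as a symmetric bilinear form. For $j=1,2$, let $p_j:\Gamma\to \PP^1$ be the projection, $R_j$ its ramification divisor and $L_j:=p_j^*\OO(1)$. Then $L_1\not\cong L_2$, and $H:=L_1L_2$ is the hyperplane bundle; we omit tensor signs between line bundles. We fix distinct line bundles $\eta_1,\eta_2$ of order two, with trivializations of their squares, and put $\eta_0:=\OO_{\Gamma}$ and $\eta_3:=\eta_1\eta_2$.

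Let $E:=\Omega_{\PP(V)}(2)|_{\Gamma}$ be the bundle with fibres $(x\wedge V)^{\vee}$. We write a section $t$ of $E\otimes \eta_i$ as $t(x,y)$. It is linear in $y\in V$, has coefficients in $H^0(H\eta_i)$, and satisfies $t(x,x)=0$ on $\Gamma$. In particular, $H^0(E)$ consists of the bilinear forms on $V$ whose symmetric part lies in $\langle \tau,Q\rangle$. The linear forms in (\ref{squares}) are of the shape
$$s_i\bigl(x\wedge (y+cw)\bigr)=t_i(x,y)+c\,r_i(x), \qquad t_i\in H^0(E\otimes \eta_i), \ \ r_i\in H^0(H\eta_i).$$

\begin{lemma}\label{extension}
There exists $q\in \cS$ satisfying (\ref{squares}) if and only if the restriction of
$$F(x,y):=t_0(x,y)^2+t_1(x,y)^2+t_2(x,y)^2$$
to $\Gamma\times \Gamma$ is symmetric. In that case, the restriction of $q$ to $\bigwedge^2 V$ may be taken to be any form $q'$ with $q'(x\wedge y,x\wedge y)=F(x,y)$ for $x\in \Gamma$ and $y\in V$.
\end{lemma}

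\begin{proof}
The condition is clearly necessary. Conversely, we construct the three blocks of $q$ with respect to the decomposition $\bigwedge^2 V_5=\bigwedge^2 V\oplus (V\wedge w)$.

A section of $\Sym^2 E$ assigns to $x\in \Gamma$ a quadric singular at $x$. No quadric containing $\Gamma$ is singular at a point of $\Gamma$, so such a section is determined by its restriction to $\Gamma\times \Gamma$. If this restriction is symmetric, it lies in
$$W:=\Ker\bigl\{\Sym^2 H^0(H^2)\to H^0(H^4)\bigr\},$$
which has dimension $36-16=20$. A form $q'$ in the kernel of the map $\Sym^2(\bigwedge^2 V)^{\vee}\to W$ vanishes on all lines meeting $\Gamma$. These form an irreducible divisor of class $\OO(4)$ on the Grassmannian, so $q'$ is a multiple of the Pl\"ucker form. As the source has dimension $21$, the map is onto. This gives the block $q'$.

For the mixed block, write $\sum_i t_i(x,y)r_i(x)=\sum_m b_m(x)y_m$, where the $b_m$ are quadratic forms on $V$. The cubic $\sum b_mx_m$ vanishes on $\Gamma$. After modifying the $b_m$ by elements of $\langle \tau,Q\rangle$, it is zero. By exactness of the Koszul complex, $\sum b_m(x)y_m=l(x\wedge y,x)$ for a bilinear form $l$ on $\bigwedge^2V\times V$. The last block is any quadratic form on $V$ restricting to $\sum r_i^2\in H^0(H^2)$.
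\end{proof}

We restrict a section $t$ of $E\otimes \eta_i$ to the two rulings through $x=a\otimes b$, by setting
$$t(x,a\otimes b')=\det(b,b')\,t^{(1)}(x), \qquad t(x,a'\otimes b)=\det(a,a')\,t^{(2)}(x).$$
This gives an exact sequence
$$0\longrightarrow \OO_{\Gamma}\stackrel{\tau}{\longrightarrow} E\longrightarrow L_1^2\oplus L_2^2\longrightarrow 0.$$
For $i=1,2$ the bundle $\eta_i$ has no cohomology, hence $t\mapsto (t^{(1)},t^{(2)})$ is an isomorphism
\begin{equation}\label{split}
H^0(E\otimes \eta_i)\cong H^0(L_1^2\eta_i)\oplus H^0(L_2^2\eta_i).
\end{equation}

\begin{lemma}\label{rulings}
Let $t_i\in H^0(E\otimes \eta_i)$ for $i=1,2$. There exists $\omega\in \bigwedge^2 V^{\vee}$ such that $(\tau+\omega)^2+t_1^2+t_2^2$ is symmetric on $\Gamma\times \Gamma$ if and only if, for $j=1,2$,
\begin{equation}\label{pullback}
\bigl(t_1^{(j)}\bigr)^2+\bigl(t_2^{(j)}\bigr)^2\in p_j^*H^0\bigl(\PP^1,\OO(4)\bigr).
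\end{equation}
The form $\omega$ is then unique.
\end{lemma}

\begin{proof}
Put $B:=t_1^2+t_2^2$. The symmetry condition on $\Gamma\times \Gamma$ reads
\begin{equation}\label{omega}
B(x,y)-B(y,x)=-4\,\tau(x,y)\,\omega(x,y).
\end{equation}
It can be solved if and only if the left side is divisible by $\tau$, for the quotient is then an antisymmetric element of $H^0(H)\otimes H^0(H)=V^{\vee}\otimes V^{\vee}$. The divisor of $\tau$ on $\Gamma\times \Gamma$ is $2\Delta+\Delta_1+\Delta_2$, where $\Delta$ is the diagonal and $\Delta_j$ is the graph of the involution associated with $p_j$. The left side of (\ref{omega}) always vanishes on $2\Delta$. At a point $(x,y)=(a\otimes b,a\otimes b')$ of $\Delta_1$ it equals $\det(b,b')^2\bigl(g(x)-g(y)\bigr)$, where $g$ is the section in (\ref{pullback}) for $j=1$. So it vanishes on $\Delta_1$ exactly when $g$ is a pull-back. The same holds for $\Delta_2$.
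\end{proof}

By (\ref{split}), the two conditions (\ref{pullback}) involve independent variables. We fix $j$ and drop it from $L_j$ and $R_j$. Choose a point $P_0\in R$ and label the other points of $R$ so that $\OO(P_i-P_0)\cong \eta_i$. For $i=1,2$, the space $H^0(L\eta_i)$ has a basis $\sigma_i,\sigma_i'$, with divisors
$$\sigma_1: P_0+P_1, \qquad \sigma_1': P_2+P_3, \qquad \sigma_2: P_0+P_2, \qquad \sigma_2': P_1+P_3.$$
We scale these sections so that $\sigma_1\sigma_1'=\sigma_2\sigma_2'$. This product has divisor $R$, whereas the four squares are pull-backs from $\PP^1$. By the base point free pencil trick, we can write uniquely
$$t_i^{(j)}=\ell_i\sigma_i+\ell_i'\sigma_i', \qquad \mbox{with } \ell_i,\ell_i'\in H^0(L).$$
Condition (\ref{pullback}) becomes $\ell_1\ell_1'+\ell_2\ell_2'=0$. It is satisfied by
\begin{equation}\label{solution}
t_1^{(j)}=\alpha\,\ell\,\sigma_1+\beta\,\ell'\sigma_1', \qquad t_2^{(j)}=\beta\,\ell\,\sigma_2-\alpha\,\ell'\sigma_2',
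\end{equation}
for all $\alpha,\beta\in \CC$ and $\ell,\ell'\in H^0(L)$.

\begin{remark}\label{allsolutions}
Every solution with $\ell_1,\ell_1',\ell_2,\ell_2'$ all non-zero has the form (\ref{solution}), for a suitable choice of $P_0$. Indeed, $\ell_1$ is proportional to $\ell_2$ or to $\ell_2'$. The first case is (\ref{solution}). The second reduces to it upon replacing $P_0$ by $P_1$, which exchanges the roles of $\sigma_2$ and $\sigma_2'$.
\end{remark}

We now let all the choices vary. Consider the surface
$$\mathfrak{B}:=\bigl\{(\mu,z_1,z_2)\in \CC^3: z_2^2=z_1(z_1-1)(z_1-\mu)\neq 0, \ \mu\neq 0,1\bigr\},$$
which is rational, since one can solve for $\mu$. It carries the Legendre family of curves $\Gamma$, with the bundles $\eta_1,\eta_2$ given by the points $(0,0)$ and $(1,0)$. There are two marked points, namely the origin $P_0^{(1)}$ and $P_0^{(2)}:=(z_1,z_2)$. We set $L_j:=\OO(2P_0^{(j)})$. Every collection $(\Gamma,\eta_1,\eta_2,P_0^{(1)},P_0^{(2)})$ with $L_1\not\cong L_2$ occurs in this family. We define $\fP$ to be the variety parametrizing a point of $\mathfrak{B}$ together with:
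\begin{enumerate}
\item bases of $H^0(L_1)$ and $H^0(L_2)$, which embed $\Gamma$ in $\PP^1\times \PP^1$;
\item for each $j$, sections $\sigma_1,\sigma_1',\sigma_2,\sigma_2'$ as above;
\item for each $j$, parameters $\alpha,\beta,\ell,\ell'$; these determine $t_1,t_2$ by (\ref{solution}) and (\ref{split}), and then $t_0:=\tau+\omega$ by (\ref{omega});
\item sections $r_i\in H^0(H\eta_i)$, for $i=0,1,2$;
\item a form $q\in \cS$ satisfying (\ref{squares}).
\end{enumerate}

\begin{proposition}\label{rational}
The variety $\fP$ is irreducible and rational.
\end{proposition}

\begin{proof}
The first two steps are torsors under $GL(2)^2$ and $(\CC^*)^6$, and the next two are vector bundles. By Lemmas \ref{extension} and \ref{rulings}, the fibres of the last step are non-empty affine spaces. They have constant dimension, since in the proof of Lemma \ref{extension} the three blocks of $q$ map onto $W$, $H^0(E\otimes H)$ and $H^0(H^2)$. All five steps are thus Zariski locally trivial, with rational fibres.
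\end{proof}

\section{The unirationality of $\cM_8$}

It remains to show that the sextics parametrized by $\fP$ are general. We do this by finding a point of $\fP$ for which $\Gamma$ is infinitesimally rigid in $Y_q$. Two specializations will reduce the question to the following properties of the $2\times 2$ matrix $M:=\bigl(t_i^{(j)}\bigr)$, with rows indexed by $i=1,2$.

\begin{lemma}\label{matrix}
For a general point of $\fP$, the following hold:
\begin{enumerate}
\item Neither column of $M$ vanishes at any point of $\Gamma$.
\item The section $\det(M)\in H^0(H^2\eta_3)$ is not zero.
\item If $m_i\in H^0(H\eta_i)$ are such that $m_1t_1^{(j)}+m_2t_2^{(j)}$ vanishes on $R_j$ for both $j=1,2$, then $m_1=m_2=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\alpha\beta\neq 0$, and $\ell,\ell'$ non-zero at each point of $R_j$. By (\ref{solution}), the values of the $j$-th column at $P_0,P_1,P_2,P_3$ are non-zero and define respectively the points
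\begin{equation}\label{values}
[\beta\sigma_1':-\alpha\sigma_2'], \qquad [\ell'\sigma_1':\ell\sigma_2], \qquad [\ell\sigma_1:-\ell'\sigma_2'], \qquad [\alpha\sigma_1:\beta\sigma_2].
\end{equation}
The column is the image of the vector $(\ell,\ell')$ under the matrix
$$\begin{pmatrix} \alpha\sigma_1 & \beta\sigma_1'\\ \beta\sigma_2 & -\alpha\sigma_2'\end{pmatrix}.$$
This matrix vanishes nowhere. It is invertible outside a finite set, because $\sigma_1\sigma_2'$ and $\sigma_1'\sigma_2$ have different divisors. A general basis $(\ell,\ell')$ of $H^0(L_j)$ avoids its kernel at these finitely many points, which proves (1).

If $\det(M)=0$, the two columns span the same line subbundle of $\eta_1\oplus \eta_2$. Then $L_1^2\cong L_2^2$, which fails at a general point of $\mathfrak{B}$. This proves (2).

In (3) we have eight linear equations in eight unknowns. They depend only on the points (\ref{values}), hence, for each $j$, on the three ratios $[\alpha:\beta]$, $[\ell:\ell'](P_1)$ and $[\ell:\ell'](P_2)$. These six ratios form a general point of $(\PP^1)^6$. The conclusion is an open condition on $(\PP^1)^6$, so we may check it at any one point. We choose the ratios so that (\ref{values}) becomes
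$$[1:0],\ [1:0],\ [1:0],\ [0:1] \ \mbox{ for } j=1, \qquad [1:0],\ [0:1],\ [0:1],\ [0:1] \ \mbox{ for } j=2.$$
Then $m_1$ vanishes at three points of $R_1$ and one of $R_2$, while $m_2$ vanishes at one point of $R_1$ and three of $R_2$. Note that $R_1\cap R_2=\emptyset$. Put $\zeta:=\OO(P_0^{(2)}-P_0^{(1)})$. As $H=\OO(2P_0^{(1)}+2P_0^{(2)})$, the sections $m_1$ and $m_2$ come from sections of $\zeta$ and $\zeta^{-1}$ respectively, each twisted by a $2$-torsion bundle. Since $\zeta^2=L_2L_1^{-1}$ is non-trivial, these bundles of degree zero have no sections.
\end{proof}

We call a point of $\fP$ \emph{good} if $q_x$ has rank three for every $x\in \Gamma$, the hypersurface $Y_q\cap \PP(V_5)$ is smooth along $\Gamma$, and $H^0(N_{\Gamma/Y_q})=H^1(N_{\Gamma/Y_q})=0$. These conditions are open.

\begin{theorem}\label{good}
A general point of $\fP$ is good.
\end{theorem}

\begin{proof}
It suffices to find one good point. Fix $\Gamma,t_1,t_2$ as in Lemma \ref{matrix} and let $\omega$ be given by (\ref{omega}). For $\epsilon\in \CC$, the triple $(\tau+\epsilon^2\omega,\epsilon t_1,\epsilon t_2)$ also comes from $\fP$. The sum of its squares is $\tau^2+\epsilon^2(2\tau\omega+t_1^2+t_2^2)+\epsilon^4\omega^2$. By the proof of Lemma \ref{extension}, this is induced by a form $q'_{\epsilon}$ on $\bigwedge^2 V$ depending polynomially on $\epsilon$, with
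\begin{equation}\label{qzero}
q_0'(x\wedge y,x'\wedge y')=\tau(x,y')\tau(y,x')-\tau(x,x')\tau(y,y').
\end{equation}

Let $Z_{\epsilon}\in |H^2\eta_3|$ be the degeneracy divisor of the three linear forms $\tau+\epsilon^2\omega,\ t_1,\ t_2$ on the bundle with fibres $V/x$. By Lemma \ref{matrix}, for small $\epsilon$ the $Z_{\epsilon}$ form a flat family of schemes of length $8$, with $Z_0=\{\det M=0\}$, and the three forms have rank at least two everywhere. Their common kernel on $Z_{\epsilon}$ is therefore a line bundle. For a generator $v$ of it, define $v^*\in V/x$ by
$$x\wedge v^*\wedge k'\wedge w=q'_{\epsilon}(x\wedge v,k') \quad \mbox{ for all } k'\in \textstyle\bigwedge^2 V.$$

\vskip 3pt
\noindent \emph{Step 1.} We claim that for small $\epsilon$ the following hold:
\begin{itemize}
\item[(a)] At each point $x$ of $Z_{\epsilon}$, the linear form $\theta\mapsto q'_{\epsilon}(x\wedge v,\theta\wedge v)$ on $V$ is not a multiple of $Q(x,\cdot)$.
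\item[(b)] If $b_1,b_2\in H^0(H)$ satisfy $b_1Q(x,v)=b_2Q(x,v^*)$ on the scheme $Z_{\epsilon}$, then $b_1=b_2=0$.
\end{itemize}
Both conditions are open in $\epsilon$, so we take $\epsilon=0$. Write $x=a\otimes b$ and choose locally $v_1:=a\otimes b'$ and $v_2:=a'\otimes b$, with $\det(a,a')=\det(b,b')=1$. Since $\tau(x,v)=0$, we have $v=c_1v_1+c_2v_2$, where $(c_1,c_2)$ generates the kernel of $M|_{Z_0}$. By Lemma \ref{matrix} (1), both $c_1$ and $c_2$ are units, hence so is $\tau(v,v)=-2c_1c_2$. By (\ref{qzero}), the form in (a) equals $-\tau(v,v)\tau(x,\cdot)$. This proves (a), as $\tau$ and $Q$ meet transversally.

The operator $x\wedge v\mapsto x\wedge v^*$ is now a non-zero multiple of the Hodge star of $\tau$. The two families of lines on the quadric lie in its two eigenspaces, whose eigenvalues are opposite. Thus $v^*=\kappa(c_1v_1-c_2v_2)$ for a constant $\kappa\neq 0$. The section $\gamma_j:=Q(x,v_j)\in H^0(L_j^2)$ vanishes where the $j$-th ruling is tangent to $\Gamma$, so its divisor is $R_j$. With $n_1:=b_1-\kappa b_2$ and $n_2:=b_1+\kappa b_2$, the equation in (b) becomes
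$$n_1\gamma_1c_1+n_2\gamma_2c_2=0 \quad \mbox{ on } Z_0.$$
On $Z_0$ the columns of the adjugate matrix $\adj(M)$ are multiples of $(c_1,c_2)$. Therefore
$$(m_1,m_2):=(n_1\gamma_1,n_2\gamma_2)\cdot \adj(M)/\det(M)$$
is a pair of regular sections $m_i\in H^0(H\eta_i)$. They satisfy $m_1t_1^{(j)}+m_2t_2^{(j)}=n_j\gamma_j$, which vanishes on $R_j$. Lemma \ref{matrix} (3) gives $m_1=m_2=0$. Hence $n_1=n_2=0$, proving (b).

\vskip 3pt
\noindent \emph{Step 2.} Fix a small $\epsilon\neq 0$. Write $Z:=Z_{\epsilon}$, let $\mathbf{t}$ be the $3\times 3$ matrix of the forms $(\tau+\epsilon^2\omega,\epsilon t_1,\epsilon t_2)$ on $V/x$, and let $D:=\det(\mathbf{t})\in H^0(H^2\eta_3)$, which has divisor $Z$. The bundles $H\eta_i$ are globally generated. So we can choose $\mathbf{r}=(r_0,r_1,r_2)$ outside the image of $\mathbf{t}$ at every point of $Z$. Then $s_0,s_1,s_2$ are independent at all points of $\Gamma$. Choose $q$ satisfying (\ref{squares}) and restricting to $q'_{\epsilon}$. Along $\Gamma$ the form $q_x$ has rank three, with kernel spanned by
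$$k=x\wedge (v+Dw), \qquad \mbox{where } v:=-\adj(\mathbf{t})\,\mathbf{r}.$$
On $Z$ the vector $v$ generates the kernel of $\mathbf{t}$, in agreement with the earlier notation.

Formula (\ref{nu}) defines a section $\nu$ of $V_6^{\vee}\otimes H^5$. Since $\Gamma\subseteq Y_q$, it annihilates the tangent lines of $\Gamma$. Hence there are $g_1,g_2\in H^0(H^4)$ with
$$\nu|_V=g_1\,Q(x,\cdot)+g_2\,\tau(x,\cdot).$$
Condition (a) says that $g_2$ vanishes at no point of $Z$.

We now vary $q$. Let $\pr:\bigwedge^2 V_5\to V$ be zero on $\bigwedge^2V$ and send $y\wedge w$ to $y$. For $\lambda\in \CC$, the form $q_{\lambda}:=q+\lambda \pr^*Q$ still satisfies (\ref{squares}), with the same $s_i$ and the same $k$. As $\pr(k)=Dx$, we have $q_{\lambda}^{\sharp}(k)=x\wedge (\xi+\lambda D\,\xi_Q)$, where $x\wedge \xi_Q\wedge k'=Q(x,\pr k')$ for all $k'$. We can take $\xi_Q\in \bigwedge^2 V$, so that $x\wedge \xi_Q\wedge \xi_Q=0$. Thus (\ref{nu}) gives
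\begin{align*}
\nu_{\lambda}|_V&=(g_1+\lambda D^2)\,Q(x,\cdot)+g_2\,\tau(x,\cdot),\\
\nu_{\lambda}(w)&=\nu(w)-\lambda D\,Q(x,v),\\
\nu_{\lambda}(e_0)&=\nu(e_0)+\lambda D\,Q(x,\pr \xi).
\end{align*}
On $Z$ we have $k=x\wedge v\in \bigwedge^2V$. Pairing $q^{\sharp}(k)=x\wedge \xi$ with $\bigwedge^2 V$ then shows that $\pr \xi=v^*$ in $V/x$ on $Z$.

For general $\lambda$, the sections $g_1+\lambda D^2$ and $g_2$ have no common zero. By Lemma \ref{tangent}, both $Y_{q_{\lambda}}$ and $Y_{q_{\lambda}}\cap \PP(V_5)$ are then smooth along $\Gamma$. We obtain an exact sequence
$$0\longrightarrow N_{\Gamma/Y_{q_{\lambda}}}\longrightarrow N_{\Gamma/\PP^5}=H^2\oplus H^2\oplus H\oplus H\stackrel{\nu_{\lambda}}{\longrightarrow} H^6\longrightarrow 0.$$
The middle term has no $H^1$. It remains to show that the map on global sections
$$\Phi_{\lambda}(a_1,a_2,b_1,b_2)=a_1(g_1+\lambda D^2)+a_2g_2+b_1\nu_{\lambda}(w)+b_2\nu_{\lambda}(e_0),$$
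between two spaces of dimension $24$, is bijective for general $\lambda$. The coefficient of $\lambda^{16}$ in $\det(\Phi_{\lambda})$ is the determinant of
$$\Phi_{\infty}(a_1,a_2,b_1,b_2):=a_2g_2+D\bigl(a_1D-b_1Q(x,v)+b_2Q(x,\pr \xi)\bigr).$$
Suppose this expression vanishes. As $g_2$ is a unit on $Z$, the section $a_2\in H^0(H^2)$ is divisible by $D$. Since $H^0(\eta_3)=0$, we get $a_2=0$. Dividing by $D$ and restricting to $Z$, condition (b) gives $b_1=b_2=0$, and finally $a_1=0$. So $\det(\Phi_{\infty})\neq 0$, and $q_{\lambda}$ defines a good point for general $\lambda$.
\end{proof}

\begin{proposition}\label{dominant}
The map $GL(V_6)\times \fP\to \LG$ sending $(g,q)$ to $g(A_q)$ is dominant.
\end{proposition}

\begin{proof}
Fix a general point of $\fP$. It is good, so the relative Hilbert scheme of curves in the sextics $Y_A$ is \'etale over $\LG$ at $(A_q,\Gamma)$. Over an analytic neighbourhood of $A_q$ we thus have a holomorphic family of elliptic quartics $\Gamma_A\subseteq Y_A$ extending $\Gamma$. We show that, after shrinking, every $A$ in this neighbourhood lies in the image.

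Each $\Gamma_A$ spans a $3$-space. Acting by elements of $GL(V_6)$ close to the identity and depending holomorphically on $A$, we obtain a family of pairs $(A_{\tilde q},\widetilde{\Gamma})$ with $\widetilde{\Gamma}\subseteq \PP(V)$. The forms $\tilde q_x$ have rank three along $\widetilde{\Gamma}$. They define a deformation of the orthogonal bundle
\begin{equation}\label{bundle}
\cK|_{\Gamma}\cong \OO_{\Gamma}\perp \eta_1\perp \eta_2.
\end{equation}
Its adjoint bundle $\eta_1\oplus \eta_2\oplus \eta_3$ has no $H^1$. Hence the isometry (\ref{bundle}) extends to the neighbouring curves, equipped with the corresponding $2$-torsion bundles. In other words, $\tilde q_x=\sum \tilde s_i(x)^2$ on $\widetilde{\Gamma}$, with $\tilde s_i=(\tilde t_i,\tilde r_i)$ close to $s_i$.

The symmetric part of $\tilde t_0$ is a quadric containing $\widetilde{\Gamma}$ and close to $\tau$. Acting by an element of $GL(V)$ close to the identity, and rescaling $e_0$ to compensate for its determinant, we may assume that it equals $\tau$. By Lemmas \ref{extension} and \ref{rulings}, the sections $\tilde t_1,\tilde t_2$ satisfy (\ref{pullback}), and the skew part of $\tilde t_0$ is given by (\ref{omega}). By continuity, the linear forms $\ell_i,\ell_i'$ attached to them are non-zero. Remark \ref{allsolutions} now shows that $(\tilde q,\widetilde{\Gamma})$ comes from a point of $\fP$.
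\end{proof}

We can now prove the results stated in the Introduction.

\vskip 4pt

\noindent \emph{Proof of Theorem \ref{param}.}
By Theorem \ref{good} and Proposition \ref{dominant}, the good points with $A_q\in \LG^0$ form a dense open subset $\fP^0$ of the rational variety $\fP$. Moreover, the period map $\fP^0\to \widetilde{O}^+(T)\backslash \Omega$ is dominant. At a point of $\fP^0$, the splitting (\ref{bundle}) gives
$$w_2(\cK|_{\Gamma})=[\eta_1]\cup [\eta_2]\neq 0,$$
because $[\eta_1],[\eta_2]$ form a basis of $H^1(\Gamma,\ZZ/2)$. As $\Gamma$ has degree four, $\varphi_{\Gamma}$ is admissible by Proposition \ref{criterion}.

Consider the dense open subset of $\widetilde{O}^+(T)\backslash \Omega$ where the stabilizers are $\pm 1$. Over it the finite morphism $\cN\to \widetilde{O}^+(T)\backslash \Omega$ is \'etale, and by Lemma \ref{lattice} its fibres are the sets of admissible homomorphisms. Since $\varphi_{\Gamma}$ is locally constant on $\fP^0$, it defines a continuous lift of the period map through this finite \'etale cover. Such a lift is algebraic. It is dominant, because the period map is dominant and $\cN$ is irreducible.
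\hfill $\Box$

\vskip 4pt

\noindent \emph{Proof of Theorems \ref{main} and \ref{quartics}.}
By Theorem \ref{param} the variety $\cN$ is unirational, and by Lemma \ref{lattice} it dominates $\cM_8$. This proves Theorem \ref{main}. The image of $\fP^0$ contains a dense open subset of $\cN$, hence the entire fibre over a general point of $\widetilde{O}^+(T)\backslash \Omega$. In view of (\ref{birational}), this is Theorem \ref{quartics}.
\hfill $\Box$

\section{Unirational moduli spaces in higher dimension}

The lattice $T_8$ is also the primitive lattice of polarized hyperk\"ahler manifolds in infinitely many other dimensions. We close by recording what Theorem \ref{main} gives for them.

\begin{theorem}\label{higher}
Let $a,b\geq 0$ be coprime integers. Set $n:=a^2+4b^2+1$ and $c:=\gcd(a,4)$. Then the moduli space of polarized manifolds of $K3^{[n]}$ type, of degree $8(n-1)/c^2$ and divisibility $(n-1)/c$, has a unirational irreducible component.
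\end{theorem}

\begin{proof}
The lattice $T_8$ embeds primitively in the Mukai lattice $\Lambda\oplus U^{\oplus 2}$, with orthogonal complement $\langle 2\rangle \oplus \langle 8\rangle$. In this complement we take the primitive orthogonal vectors
$$v:=(a,b) \quad \mbox{ and } \quad h:=(4b,-a)/c.$$
Then $v^2=2(n-1)$, so $v^{\perp}$ is the $K3^{[n]}$ lattice. The vector $h\in v^{\perp}$ has square $8(n-1)/c^2$ and orthogonal complement $T_8$. If $\gamma$ is its divisibility in $v^{\perp}$, comparing discriminants gives $16=h^2v^2/\gamma^2$, that is, $\gamma=(n-1)/c$.

By the surjectivity of the period map \cite{H}, the moduli space has a component with this polarization type. By the Torelli theorem and the description of the monodromy group in \cite{M}, it is an open subset of $G'\backslash \Omega$, for a group $\widetilde{O}^+(T_8)\subseteq G'\subseteq O^+(T_8)$. By Lemma \ref{lattice} it is birational to $\cM_8$.
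\end{proof}

\begin{remark}
After $\cM_8$ itself, the first triples ($n$, degree, divisibility) in this series are $(5,2,1)$, $(6,40,5)$ and $(9,16,4)$. For $(5,2,1)$ the moduli space is irreducible, hence unirational. Its birational identification with $\cM_8$ is a case of the strange duality noticed by Apostolov, see \cite[Remark 3.24]{D}.
\end{remark}

\end{document}
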